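\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf E}
\newcommand{\D}{\mathbf D}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\At}{\mathbf{At}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Lm}{\varprojlim\nolimits}
\newcommand{\coLm}{\varinjlim\nolimits}
\newcommand{\gen}[1]{\langle #1\rangle}
\newenvironment{cond}
 {\begin{list}{}{\setlength{\leftmargin}{38pt}\setlength{\labelwidth}{28pt}}%
  \refstepcounter{equation}\item[\rm(\theequation)]}
 {\end{list}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{Which limits commute with which colimits of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When do limits of sets over a small category $\E$ commute with colimits
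over a small category $\D$? We give a criterion that applies to every
pair of shapes. Outside the classical case where the limits amount to
finite products, $\D$ must have the amalgamation property. The problem
then falls into two parts: a chain condition on $\E$, relative to
certain directed sets attached to $\D$, and a condition on the ways $\E$
can act on the atoms of the topos of sheaves of $\D$.

The criterion becomes explicit when $\E$ is a monoid or is countable.
The main step is to show that if colimits over a connected $\D$ commute
with sequential inverse limits, then its atoms are the transitive
actions of a group with minimal condition on subgroups. This also lets
us determine the colimits that commute with all inverse limits.

For uncountable shapes, each part of the criterion can depend on the
axioms of set theory. Finally, we obtain a category with the fixed point
property over which colimits of abelian groups are not exact, an example
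sought by Isbell and Mitchell.
\end{abstract}

\section{Introduction.}\label{intro}

Let $\E$ and $\D$ be small categories. Every functor
$F:\E\times\D\to\Set$ has a comparison map
\[
\iota:\ \coLm_{\D}\,\Lm_{\E}F\longrightarrow\Lm_{\E}\,\coLm_{\D}F .
\]
Let us say that $\E$ \emph{commutes with} $\D$ if $\iota$ is bijective
for all $F$. (The shape of the limit will always be named first.)
Finite categories commute with filtered ones, finite discrete categories
with sifted ones, and connected categories with discrete ones.

Bergman \cite{B} characterized the $\E$ that commute with all directed
sets (compare Par\'e \cite[\S3]{P}), and proposed the study of other
shapes of colimit, and of other codomains. Several further pieces of the
picture are known. Foltz \cite{F} found that a connected $\E$ which does
not commute with everything forces $\D$ to have amalgamation. Ad\'amek,
Koubek and Velebil \cite{AKV} treated infinite products. Ad\'amek and
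Reiterman \cite{AR} found the $\D$ for which $\iota$ is always surjective
when $\E$ is the free monoid on one generator. Bjerrum, Johnstone,
Leinster and Sawin \cite{BJLS} proved that a group $G$ commutes with a
group $K$ if and only if no nontrivial quotient of $G$ is isomorphic to
a subquotient of $K$. This showed that there are infinitely many
unexpected kinds of commutation.

The purpose of this note is to treat all pairs $\E$, $\D$ at once. In
\S\ref{initial} we look at some simple ways in which commutation can
fail. The general result will say that, suitably formulated, these are
the only ways.

In \S\ref{amalg} we reduce to categories $\D$ with amalgamation. A
colimit over such a category can be taken in two stages, the first built
from direct limits and the second resembling passage to orbits under a
group. The first stage is studied in \S\ref{directed}. In \S\ref{atoms}
we show that $\E$ commutes with $\D$ exactly when it respects each stage
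separately (Theorem~\ref{Tmain}). In \S\ref{min} we analyze the second
stage, and groups with minimal condition on subgroups make their
appearance. The criterion reaches its final form in
Theorem~\ref{Tfinal}.

In \S\ref{cors} we read off the answers for monoids and for countable
$\E$, with $\D$ arbitrary, and solve Bergman's original problem with
$\Set\op$ in place of $\Set$. For uncountable $\E$ the criterion retains
conditions of an infinitary combinatorial kind. We shall see in
\S\S\ref{chains}--\ref{remarks} that these are undecidable already for
very simple shapes, granting the consistency of large cardinals. For
instance, ZFC does not decide whether inverse limits over $\omega_2$
commute with direct limits over $\omega$. We end with an application to
a question of Isbell and Mitchell \cite{IM} on exact colimits.

Our results describe the relation ``commutes with''. They do not list
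the closed classes of the Galois connection it defines, a task which, by
\cite{BJLS}, includes classifying simple groups.

\section{Groups and monoids -- initial observations.}\label{initial}

Regard a group or monoid as a category with one object. A limit over it
is then a set of fixed points, and a colimit is a set of orbits. Here
are three failures of commutation.

First, suppose a group $G$ is the union of proper subgroups
$G_0\leq G_1\leq\cdots$. No $G/G_n$ has a fixed point, but the direct
limit of these $G$-sets is a point. So $G$ does not commute with the
ordered set $\omega$ \cite[\S2]{B}.

Second, suppose $G$ acts nontrivially by automorphisms on a transitive
$K$-set. An automorphism of a transitive $K$-set which fixes a point is
the identity. So $G$ fixes the unique orbit but no point of it, and does
not commute with $K$. This is the obstruction found in \cite{BJLS}.

Third, each of the sets $\mathbb Z/2^n\mathbb Z$ is a single
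$\mathbb Z$-orbit, while their inverse limit has uncountably many
orbits. So $\omega\op$ does not commute with $\mathbb Z$.

The directed sets and groups responsible for such failures need not be
visible in $\D$. Let $\D$ be the free monoid on one generator $s$. To
find the colimit of a $\D$-set $X$, we may form the direct limit of
$X\xrightarrow{s}X\xrightarrow{s}\cdots$, on which $s$ acts invertibly,
and then take $\mathbb Z$-orbits. So we should expect $\D$ to inherit
the obstructions of both $\omega$ and $\mathbb Z$, although it has one
object and no nontrivial units. We shall look for a decomposition of
this sort in general. The next section disposes of the cases where none
is available.

\section{Connected functors and amalgamation.}\label{amalg}

As in \cite{B}, a functor $X:\D\to\Set$ is called a \emph{$\D$-set}. We
write $fx$ for $X(f)(x)$, and call it a \emph{translate} of $x$. The
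least equivalence relation relating each element to its translates
divides $X$ into \emph{components}, and the colimit of $X$ is the set
$\pi(X)$ of these. We call $X$ \emph{connected} if it has exactly one
component. For example, each $H_d=\D(d,-)$ is connected. If $f$ has
source $d$, then $\gen f\subseteq H_d$ denotes the sub-$\D$-set of all
composites $gf$. The \emph{trivial} $\D$-set $T$ has one element at each
object; it is connected if and only if $\D$ is. The same language will
be used for $\E$.

We regard a functor on $\E\times\D$ as a functor from $\E$ to $\D$-sets.
The following formal observation will be used constantly.

\begin{lem}\label{Lconn}
$\E$ commutes with $\D$ if and only if every functor from $\E$ to
connected $\D$-sets has connected limit.
\end{lem}
\begin{proof}
Necessity is clear. For any $F$, an element $\xi$ of the target of
$\iota$ selects a component $F_\xi(e)$ of each $F(e)$. These form a
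subfunctor $F_\xi$, and $\Lm F$ is the disjoint union of the $\D$-sets
$\Lm F_\xi$. So $\iota^{-1}(\xi)=\pi(\Lm F_\xi)$, which gives sufficiency.
\end{proof}

Hence a connected $\E$ commutes with $\D$ if and only if it commutes
with every component of $\D$. If $\E$ has several components, it can
commute with $\D$ only when $\D$ is empty or connected: assign $H_d$ to
one component and $H_{d'}$ to the others. The empty $\D$ commutes in
this sense with every nonempty $\E$. So nothing is lost by assuming $\D$
connected when convenient.

Let $U$ be the disjoint union of the $\E$-sets $\E(e,-)$, so that $U(e)$
is the set of all morphisms with target $e$. A connected $\E$ is
\emph{conical} if $\Lm U\neq\varnothing$. This means that there are an
object $e_0$ and morphisms $u_e:e_0\to e$ with $au_e=u_{e'}$ for all
$a:e\to e'$. The limit of an $\E$-set $X$ is then the image of the
idempotent $u_{e_0}$ on $X(e_0)$, and forming this image respects all
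colimits.

Call $\E$ \emph{elementary} if it has a finite number $n$ of components,
all conical. Limits over $\E$ are then $n$-fold products of retracts,
and the answer to our question is classical (see \cite[\S1]{BJLS}): $\E$
commutes with $\D$ if and only if $n=0$ and $\D$ is connected, or $n=1$,
or $n\geq2$ and $\D$ is empty or sifted.

In all other cases we need the \emph{amalgamation} property:
\begin{cond}\label{AP}
For all morphisms $f,g$ of $\D$ with a common source, there exist
$f',g'$ with $f'f=g'g$.
\end{cond}

\begin{lem}[cf.\ \cite{F}, {\cite[Lemma 2.2]{BJLS}}, \cite{AKV}]\label{LAP}
If a non-elementary $\E$ commutes with $\D$, then $\D$
satisfies~\eqref{AP}.
\end{lem}
\begin{proof}
Otherwise some $H_d$ has disjoint sub-$\D$-sets $\gen f$ and $\gen g$.
Their union $S$ is disconnected.

Suppose $\E$ has a non-conical component $\E_0$. Let $F(e)$ consist of
copies of $H_d$, indexed by $U(e)$ and glued along $S$. This $\D$-set is
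connected. For each object $c$ of $\D$, the $\E$-set $e\mapsto F(e)(c)$
is a disjoint union of copies of $U$, and of copies of $T$ indexed by
$S(c)$. Hence $\Lm_{\E_0}F=S$. The projection $\Lm_\E F\to S$ is
surjective, since $S$ lies in every $F(e)$. So $\Lm_\E F$ is
disconnected, contradicting Lemma~\ref{Lconn}.

Suppose instead that the set $K$ of components of $\E$ is infinite. Form
a connected $\D$-set $X$ from copies $H^0,H^1,\dots$ of $H_d$, by gluing
$H^n$ to $H^{n+1}$ along $\gen f$ for $n$ even and along $\gen g$ for
$n$ odd. Each element $x$ lies in one copy or in two consecutive copies.
So if $\nu(x)$ is the least $n$ with $x\in H^n$, translation changes
$\nu$ by at most $1$. Thus, if $(x_k)$ and $(y_k)$ lie in one component
of $X^K$, the differences $\nu(x_k)-\nu(y_k)$ are bounded. Since $\nu$
is unbounded on $X(d)$, the limit $X^K$ of the constant functor $X$ is
disconnected.
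\end{proof}

When~\eqref{AP} holds, having a common translate is a transitive
relation, so two elements lie in the same component if and only if they
have a common translate. It follows that the nonempty sub-$\D$-sets of a
connected $\D$-set are connected, and that any two of them meet. In
particular,
\[
\Lambda_d=\{\text{nonempty sub-$\D$-sets of }H_d\},
\]
ordered by reverse inclusion, is a directed set. The members $\gen f$
are cofinal in it.

\section{Direct limits over a fixed directed set.}\label{directed}

We next ask when $\E$ commutes with one given directed set $I$ (always
assumed nonempty). The answer is an adaptation of the arguments of
\cite[\S5]{B}. An \emph{upset} of $\E$ is a set of objects which contains
the target of a morphism whenever it contains the source. A
\emph{congruence} on an $\E$-set is a family of equivalence relations,
one at each object, preserved by translation. The \emph{improper}
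congruence is the largest one.

\begin{prop}\label{Pdir}
$\E$ commutes with a directed set $I$ if and only if the following two
conditions hold.
\begin{cond}\label{up}
If $(W_i)_{i\in I}$ is an increasing family of upsets whose union
contains every object of $\E$, then some $W_i$ contains every object.
\end{cond}
\begin{cond}\label{cong}
If $(C_i)_{i\in I}$ is an increasing family of congruences on $U$ whose
union is improper, then some $U/C_i$ has nonempty limit.
\end{cond}
\end{prop}
\begin{proof}
By Lemma~\ref{Lconn}, commutation means that $\coLm_I\Lm_\E X_i$ is a
point whenever $(X_i)$ is a directed system of $\E$-sets with direct
limit $T$. Taking for $X_i$ the part of $T$ over $W_i$ gives~\eqref{up}.
Taking $X_i=U/C_i$ gives~\eqref{cong}.

Conversely, assume both conditions, and let $(X_i)$ be such a system.
By~\eqref{up}, some $X_j$ is nonempty at every object, so there is a
morphism $U\to X_j$. Let $C_i$ consist of the pairs identified by
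$U\to X_j\to X_k$ for all $k\geq i,j$. Applying~\eqref{cong}, we find
$k$ with $\Lm X_k\neq\varnothing$. Now take any $k$ and any
$x,y\in\Lm X_k$. Let $W_i$ be the set of $e$ such that $x_e$ and $y_e$
have the same image in $X_l(e)$ for all $l\geq i,k$. By~\eqref{up}, $x$
and $y$ have the same image in some $\Lm X_l$.
\end{proof}

Say that $\E$ is \emph{of finite type} if there is a finite set $A$ of
objects such that every object receives a morphism from a member of $A$,
and the improper congruence on $\bigsqcup_{e\in A}\E(e,-)$ is finitely
generated. Bergman's theorem \cite[\S5]{B} states that these are exactly
the categories that commute with all directed sets. A directed set is
\emph{countably directed} if every countable subset has an upper bound.

\begin{cor}\label{Cdir}
A category $\E$ with countably many morphisms commutes with a directed
set $I$ if and only if $\E$ is of finite type or $I$ is countably
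directed.
\end{cor}
\begin{proof}
If $I$ is countably directed, then in~\eqref{up} and~\eqref{cong} the
union is attained at some $i$, so both conditions hold. Otherwise $I$
contains an unbounded sequence $i_0\leq i_1\leq\cdots$. Sending $i$ to
the least $n$ with $i_n\not\leq i$ gives an isotone map $I\to\omega$
with unbounded image. Composing with this map, we see that~\eqref{up}
and~\eqref{cong} for $I$ imply the same conditions for $\omega$. But
since $\E$ is countable, every directed family of upsets or of
congruences on $U$ contains an increasing sequence with the same union.
So if $\E$ commutes with $I$, it commutes with all directed sets.
\end{proof}

\section{Atoms, and a general criterion.}\label{atoms}

Let $\D$ satisfy~\eqref{AP}. A $\D$-set $X$ is a \emph{sheaf} if, for
all $d$ and all $S\in\Lambda_d$, every morphism $S\to X$ extends
uniquely to $H_d$. These are the sheaves for the atomic topology on
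$\D\op$ \cite{BD}, \cite[\S III.2]{MM}. We recall the construction of
the associated sheaf \cite[\S III.5]{MM}. The formula
\begin{equation}\label{plus}
X^+(d)=\coLm_{S\in\Lambda_d}\Hom(S,X)
\end{equation}
defines a $\D$-set, and $X^\sharp=X^{++}$ is a sheaf. The natural
morphism $X\to X^\sharp$ is universal among morphisms from $X$ to
sheaves. It identifies $x,y\in X(d)$ if and only if $fx=fy$ for some
$f$. The functor $(\ )^\sharp$ preserves injections.

In a sheaf each map $x\mapsto fx$ is one-to-one, as we see by taking
$S=\gen f$. Limits of sheaves are sheaves. Because every
$S\in\Lambda_d$ is connected, components of sheaves are sheaves, and so
are constant $\D$-sets. As $\pi$ is left adjoint to the formation of
constant $\D$-sets, the last fact gives
\begin{equation}\label{pisharp}
\pi(X^\sharp)=\pi(X).
\end{equation}
Formulas~\eqref{plus} and~\eqref{pisharp} are the two stages we were
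looking for.

\begin{defn}
An \emph{atom} is a connected sheaf. The category of atoms, with all
morphisms of $\D$-sets between them, is written $\At(\D)$.
\end{defn}

If $\D$ is a group, the atoms are its transitive actions. For the free
monoid on one generator they are the transitive $\mathbb Z$-sets. For
the category of finite substructures of a countable homogeneous
relational structure, they correspond to the coset spaces of open
subgroups of its automorphism group \cite{C}. The following standard
properties say that atoms behave like transitive actions in general.

\begin{lem}\label{Latom}
Let $\D$ satisfy~\eqref{AP}.

{\rm(i)} Two morphisms from an atom to a sheaf which agree at one
element are equal. Hence every morphism of $\At(\D)$ is an epimorphism
there.

{\rm(ii)} An injective morphism of atoms is an isomorphism.

{\rm(iii)} Every diagram $A\to C\leftarrow B$ of atoms can be completed
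to a commuting square of atoms.

{\rm(iv)} If $\D$ is connected, it is filtered if and only if every atom
is isomorphic to $T$.
\end{lem}
\begin{proof}
(i) If the morphisms agree at $x$, then they agree at a translate of any
given $y$, and hence at $y$.

(ii) Let $\varphi:A\to B$ be injective, and $y\in B(d)$. As $B$ is
connected, $S=\{f\mid fy\in\varphi(A)\}$ is nonempty. The morphism
$S\to A$ given by $f\mapsto\varphi^{-1}(fy)$ extends to $H_d$, giving an
element of $A(d)$ which maps to $y$.

(iii) The images of $A$ and $B$ meet, so the pullback is nonempty. Take
one of its components.

(iv) Let $\D$ be filtered and $A$ an atom. For $x,y\in A(d)$ we have
$fx=gy$ for some $f,g$. Choosing $h$ with $hf=hg$, we get $x=y$. So
$A\cong T$ by~(ii). Conversely, if each $H_d^\sharp$ is trivial, then
for all parallel $f,g$ there is $h$ with $hf=hg$. Any two objects have a
common target, because $T$ is connected. So $\D$ is filtered.
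\end{proof}

\begin{thm}\label{Tmain}
Let $\E$ be a non-elementary small category, and $\D$ any small
category. Then $\E$ commutes with $\D$ if and only if $\D$ has the
amalgamation property~\eqref{AP} and the following two conditions hold.
\begin{cond}\label{size}
For every object $d$ of $\D$, conditions~\eqref{up} and~\eqref{cong}
hold with $I=\Lambda_d$.
\end{cond}
\begin{cond}\label{gal}
Every functor $\E\to\At(\D)$ has connected limit.
\end{cond}
\end{thm}
\begin{proof}
Assume the three conditions. By Proposition~\ref{Pdir}, limits over $\E$
commute with the direct limits in~\eqref{plus}, and they commute with
each $\Hom(S,-)$. So they commute with $(\ )^+$, and hence with
$(\ )^\sharp$. If $F$ is a functor from $\E$ to connected $\D$-sets,
then $F^\sharp$ takes values in atoms, and
\[
\pi(\Lm F)=\pi\bigl((\Lm F)^\sharp\bigr)=\pi(\Lm F^\sharp).
\]
This is a point by~\eqref{gal}, so Lemma~\ref{Lconn} gives commutation.

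Conversely, let $\E$ commute with $\D$. Lemmas~\ref{LAP}
and~\ref{Lconn} give~\eqref{AP} and~\eqref{gal}. It remains to show that
$\E$ commutes with each $\Lambda_d$.

To a directed system of sets $Y=(Y_S)_{S\in\Lambda_d}$ we associate the
$\D$-set
\[
\widetilde Y(c)=\{(f,y)\mid f\in\D(d,c),\ y\in Y_{\gen f}\}.
\]
A morphism $g$ sends $(f,y)$ to $(gf,y')$, where $y'$ is the image of
$y$ in $Y_{\gen{gf}}$. The evident map $\pi(\widetilde Y)\to\coLm Y$ is
surjective, since the sets $\gen f$ are cofinal. It is also injective.
For if $(f_1,y_1)$ and $(f_2,y_2)$ have the same image, then $y_1$ and
$y_2$ become equal in $Y_{\gen h}$ for some
$h\in\gen{f_1}\cap\gen{f_2}$, which gives a common translate.

Now let $(X_S)$ be a directed system of $\E$-sets over $\Lambda_d$ with
direct limit $T$. Applying our construction to $(X_S(e))$ for each $e$,
we get a functor $F$ from $\E$ to connected $\D$-sets. Thus $\Lm F$ is
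connected. Its elements are families $(f_e,y_e)$. Those in which $f_e$
is independent of $e$ form a sub-$\D$-set $L$, and
$L\cong\widetilde Z$, where $Z_S=\Lm_\E X_S$.

We claim that $L$ is nonempty. Take any element $(f_e,y_e)$ of $\Lm F$.
The family $(f_e)$ belongs to the limit of the constant functor $H_d$.
That limit is connected, and contains the constant family
$(\mathrm{id}_d)$. So there are $g,h$ with $gf_e=h$ for all $e$, and
translation by $g$ carries our element into $L$.

Being a nonempty sub-$\D$-set of a connected $\D$-set, $L$ is connected.
Hence $\coLm_S\Lm_\E X_S=\pi(L)$ is a point, as required.
\end{proof}

Let us take~\eqref{gal} apart. For connected filtered $\D$ it is
automatic, by Lemma~\ref{Latom}(iv). For other $\D$, write $e\leq e'$ if
there is a morphism $e\to e'$ in $\E$, and let $P$ be the partially
ordered set obtained from this preordering. Consider the conditions
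\begin{cond}\label{codir}
$P$ is downward directed.
\end{cond}
\begin{cond}\label{thin}
Every functor $\E\to\At(\D)$ takes any two parallel morphisms to the
same morphism.
\end{cond}
\begin{cond}\label{compl}
Every functor $P\to\At(\D)$ has connected limit.
\end{cond}
Conditions~\eqref{size}, \eqref{thin} and~\eqref{compl} rule out,
respectively, the three kinds of failure met in \S\ref{initial}.

\begin{prop}\label{Pgal}
Let $\E$ be nonempty, and let $\D$ be connected, satisfy~\eqref{AP}, and
not be filtered. Then~\eqref{gal} is equivalent to the conjunction
of~\eqref{codir}, \eqref{thin} and~\eqref{compl}.
\end{prop}
\begin{proof}
A functor that identifies parallel morphisms factors, up to isomorphism,
through $P$, and the limits over $\E$ and $P$ then agree.
So~\eqref{thin} and~\eqref{compl} imply~\eqref{gal}, and~\eqref{gal}
implies~\eqref{compl}.

Assume~\eqref{gal}. The limit of a functor $F:\E\to\At(\D)$ is an atom,
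with projections $p_e$. For $a,b:e\to e'$ we have
$F(a)p_e=p_{e'}=F(b)p_e$, so $F(a)=F(b)$ by Lemma~\ref{Latom}(i). This
proves~\eqref{thin}.

By Lemma~\ref{Latom}(ii) and (iv), some atom $A$ has two elements at one
object. Then $A\times A$ is disconnected, for no translate of a
nondiagonal element is diagonal. Suppose $e_1,e_2$ have no common lower
bound. Put $F(e)=A$ if $e\leq e_1$ or $e\leq e_2$, and $F(e)=T$
otherwise, using identity maps between copies of $A$. The limit of this
functor is $A\times A$, contradicting~\eqref{gal}. So~\eqref{codir}
holds.
\end{proof}

\section{Inverse limits and the minimal condition.}\label{min}

If $P$ has a least element, \eqref{compl} is trivial. The next case to
consider is $P=\omega\op$. We shall find that it imposes a very strong
restriction on $\D$.

\begin{defn}
A connected category $\D$ satisfying~\eqref{AP} will be called
\emph{artinian} if $\At(\D)$ is equivalent to the category of transitive
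$G$-sets, for some group $G$ with minimal condition on subgroups.
\end{defn}

\begin{lem}\label{Lart}
A connected $\D$ satisfying~\eqref{AP} is artinian if and only if
\begin{cond}\label{dcc}
There is no infinite sequence $A_0\leftarrow A_1\leftarrow\cdots$ of
non-invertible morphisms of atoms.
\end{cond}
In that case~\eqref{compl} holds for every nonempty downward directed
$P$. Moreover, there is an atom $B$ such that every morphism from an
atom to $B$ is invertible. Its automorphism group has minimal condition,
and acts simply transitively on each nonempty set $B(d)$.
\end{lem}
\begin{proof}
In an inverse sequence of transitive $G$-sets we can choose compatible
points, and their stabilizers descend. So an artinian $\D$
satisfies~\eqref{dcc}.

Assume~\eqref{dcc}. Given a functor $F:P\to\At(\D)$, there must be a $p$
such that $F(q)\to F(p)$ is invertible for all $q\leq p$. The limit is
then $F(p)$, giving~\eqref{compl}. Likewise there must be an atom $B$
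receiving only invertible morphisms from atoms. Let $G$ be its
automorphism group.

For any atom $A$, the sheaf $B\times A$ is nonempty, and each of its
components projects isomorphically onto $B$. So $\Hom(B,A)$ is nonempty,
and for $x\in B(d)$ and $y\in A(d)$ there is exactly one morphism taking
$x$ to $y$. In particular $G$ acts simply transitively on each nonempty
$B(d)$. By Lemma~\ref{Latom}(iii), $G$ acts transitively on $\Hom(B,A)$.
Thus $\Hom(B,-)$ is a functor from atoms to transitive right $G$-sets,
and it is faithful by Lemma~\ref{Latom}(i).

To see that it is full, let $\varphi:B\to A$ and $\psi:B\to A'$ be such
that the stabilizer of $\varphi$ in $G$ fixes $\psi$. If
$\varphi(x)=\varphi(y)$, write $y=g(x)$ with $g\in G$. Then
$\varphi g=\varphi$, so $\psi(x)=\psi(y)$. Hence $\psi$ factors through
$\varphi(B)$, and therefore through $\varphi(B)^\sharp$, which is $A$ by
Lemma~\ref{Latom}(ii). Finally, for a subgroup $K\leq G$, the morphism
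from $B$ to the atom $(K\backslash B)^\sharp$ has stabilizer exactly
$K$, since $G$ acts freely on $B$. So our functor is an equivalence,
and~\eqref{dcc} gives the minimal condition for $G$.
\end{proof}

\begin{thm}\label{Tomega}
For a connected small category $\D$, the following conditions are
equivalent:
\begin{cond}\label{omcomm}
$\omega\op$ commutes with $\D$.
\end{cond}
\begin{cond}\label{omart}
$\D$ is artinian, and every $\Lambda_d$ is countably directed.
\end{cond}
\end{thm}
\begin{proof}
The category $\omega\op$ is neither elementary nor of finite type. So
Theorem~\ref{Tmain}, Corollary~\ref{Cdir} and Lemma~\ref{Lart} give
everything except the implication from~\eqref{omcomm} to~\eqref{dcc}.
Assume~\eqref{omcomm}, so that~\eqref{AP} holds and the limit of an
inverse sequence of atoms is an atom. Suppose we have a sequence $(A_n)$
violating~\eqref{dcc}. We shall use it to produce a countable group of
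automorphisms of an atom which does not satisfy the minimal condition.
We then imitate the third example of \S\ref{initial}.

Applying Lemma~\ref{Latom}(iii) countably many times and passing to the
limit, we get the following lifting property.
\begin{cond}\label{lift}
Given morphisms of atoms $u_n:B\to C_n$ and $q_n:C'_n\to C_n$
$(n\in\omega)$, there are an atom $B'$ and morphisms $p:B'\to B$ and
$u'_n:B'\to C'_n$ with $q_nu'_n=u_np$ for all $n$.
\end{cond}

Let $B_0$ be the limit of the $A_n$, with projections $\sigma_n$. By
Lemma~\ref{Latom}(ii), $A_{n+1}\to A_n$ identifies two distinct
elements. After a translation we may assume that both lie in the image
of $\sigma_{n+1}$. So there is a pair in $B_0\times B_0$ identified by
$\sigma_n$ but not by $\sigma_{n+1}$. Let $O_n$ be its component, with
projections $s_n,t_n:O_n\to B_0$. By Lemma~\ref{Latom}(i),
\[
\sigma_ns_n=\sigma_nt_n,\qquad \sigma_{n+1}s_n\neq\sigma_{n+1}t_n .
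\]
Use~\eqref{lift} to find $p_1:B_1\to B_0$ and $w_n:B_1\to O_n$ with
$s_nw_n=p_1$, and put $u_{1,n}=t_nw_n$. Since $w_n$ is an epimorphism,
\begin{equation}\label{sep}
\sigma_nu_{1,n}=\sigma_np_1,\qquad
\sigma_{n+1}u_{1,n}\neq\sigma_{n+1}p_1 .
\end{equation}
Recursively, given $p_m,\,u_{m,n}:B_m\to B_{m-1}$, use~\eqref{lift} to
find an atom $B_{m+1}$ and morphisms
$p_{m+1},\,u_{m+1,n}:B_{m+1}\to B_m$ with
\[
p_mu_{m+1,n}=u_{m,n}p_{m+1}\qquad(n\in\omega).
\]
Let $B$ be the limit of the $B_m$ along the $p_m$, with projections
$r_m$. It is an atom. The last display shows that for each $n$, the
equations $r_{m-1}g_n=u_{m,n}r_m$ $(m\geq1)$ define an endomorphism
$g_n$ of $B$. Writing $\rho_n=\sigma_nr_0$, we get from~\eqref{sep}
\[
\rho_ng_n=\rho_n,\qquad \rho_{n+1}g_n\neq\rho_{n+1}.
\]

If all the $g_n$ are invertible, let $K$ be the group they generate, and
put $K_n=\{k\in K\mid\rho_nk=\rho_n\}$. Then $K=K_0>K_1>\cdots$.

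If some $g=g_n$ is not invertible, replace $B$ by the limit of
$B\xleftarrow{g}B\xleftarrow{g}\cdots$. On this atom $g$ induces an
automorphism, whose inverse is the shift. The automorphism has infinite
order; for otherwise, cancelling a projection, we would find that a
positive power of $g$ is the identity. Let $K\cong\mathbb Z$ be the
group it generates, and $K_n$ the subgroup of index $2^n$.

In both cases we have an atom $B$, a countable group $K$ of
automorphisms of $B$, and subgroups $K=K_0>K_1>\cdots$. The action of
$K$ is free, by Lemma~\ref{Latom}(i). The orbit $\D$-sets
$K_n\backslash B$ form an inverse sequence of connected $\D$-sets. An
element of their limit has the form $(K_nk_nx)_n$, with $x$ an element
of $B$ and $(K_nk_n)_n$ an element of
\[
\Omega=\Lm_n K_n\backslash K .
\]
By freeness, this element of $\Omega$ is determined up to right
multiplication by $K$, and its $K$-orbit is unchanged by translation. So
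the set of components of $\Lm_nK_n\backslash B$ maps onto $\Omega/K$.
But $\Omega$ is uncountable, because every coset of $K_n$ contains at
least two cosets of $K_{n+1}$, while $K$ is countable. The limit is
therefore disconnected, contradicting~\eqref{omcomm}.
\end{proof}

We can now state the criterion in its final form.

\begin{thm}\label{Tfinal}
Let $\E$ be a non-elementary small category, with associated partially
ordered set $P$, and let $\D$ be a connected small category. Then $\E$
commutes with $\D$ if and only if~\eqref{AP} and~\eqref{size} hold,
together with at least one of the following:

{\rm(a)} $\D$ is filtered.

{\rm(b)} $P$ has a least element, and~\eqref{thin} holds.

{\rm(c)} $P$ is downward directed, $\D$ is artinian, and~\eqref{thin}
holds.

{\rm(d)} Every countable subset of $P$ has a lower bound,
and~\eqref{thin} and~\eqref{compl} hold.
\end{thm}
\begin{proof}
Sufficiency follows from Theorem~\ref{Tmain}, Proposition~\ref{Pgal} and
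Lemma~\ref{Lart}. Conversely, suppose $\E$ commutes with $\D$ and $\D$
is not filtered. Then \eqref{AP}, \eqref{size} and
\eqref{codir}--\eqref{compl} hold. If (d) fails, $P$ contains a sequence
$p_0\geq p_1\geq\cdots$ with no lower bound. Sending $p$ to the least
$n$ with $p\not\leq p_n$ defines a functor $\psi:P\to\omega\op$. Each
set $\{p\mid\psi(p)\geq n\}$ is nonempty and downward directed, so
composition with $\E\to P\to\omega\op$ does not change limits. Hence
$\omega\op$ commutes with $\D$, and Theorem~\ref{Tomega} gives~(c).
\end{proof}

\section{Three corollaries.}\label{cors}

A monoid is conical if and only if it has a right zero, and it then
commutes with every category. For the others we have

\begin{cor}\label{Cmon}
A monoid $M$ without a right zero commutes with $\D$ if and only if

{\rm(i)} $\D$ has the amalgamation property;

{\rm(ii)} for no $d$ is the improper left congruence on $M$ the union of
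an increasing family of proper left congruences indexed by $\Lambda_d$;
and

{\rm(iii)} every action of $M$ on an atom is trivial.

\noindent
If $M$ is a group, {\rm(ii)} says that $M$ is not the union of such a
family of proper subgroups.
\end{cor}
\begin{proof}
Here~\eqref{up} is automatic, and $U=M$. If $M/C_i$ has a fixed point
$[a]$, choose $j\geq i$ with $(1,a)\in C_j$. Then $C_j$ is improper (cf.\
\cite[\S4]{B}). So~\eqref{size} amounts to~(ii). By
Lemma~\ref{Latom}(i), the fixed elements of an action on an atom
constitute all of the atom or none of it. So~\eqref{gal} amounts
to~(iii).
\end{proof}

When $\D$ ranges over directed sets, only (ii) matters, and we have the
situation of \cite[\S\S2--4]{B}. When $\D$ is a group $K$, only (iii)
matters. The automorphism groups of the atoms are then the groups
$N_K(L)/L$ for $L\leq K$, and for $M$ a group we recover the criterion
of \cite{BJLS}.

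For countable $\E$, case (d) of Theorem~\ref{Tfinal} is contained in
case (b). Together with Corollary~\ref{Cdir}, this gives

\begin{cor}\label{Ccount}
Let $\E$ be non-elementary and have countably many morphisms, and let
$\D$ be any connected small category. Then $\E$ commutes with $\D$ if
and only if

{\rm(i)} $\D$ has the amalgamation property;

{\rm(ii)} $\E$ is of finite type, or every $\Lambda_d$ is countably
directed; and

{\rm(iii)} one of conditions {\rm(a), (b), (c)} of Theorem~\ref{Tfinal}
holds.\qed
\end{cor}

Bergman points out that his results do not carry over to the codomain
$\Set\op$. For that codomain his question becomes: which colimits of
sets commute with all inverse limits? It suffices to answer this for
connected $\D$. Where he found finite generation, we find the minimal
condition.

\begin{cor}\label{Cop}
For a connected small category $\D$, the following conditions are
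equivalent:
\begin{cond}\label{allinv}
Every nonempty downward directed partially ordered set commutes
with~$\D$.
\end{cond}
\begin{cond}\label{idem}
There are an object $d$ and an idempotent $\varepsilon\in\D(d,d)$ such
that $\Gamma=\varepsilon\,\D(d,d)\,\varepsilon$ is a group with minimal
condition on subgroups, and for every object $c$ the set
$\varepsilon\,\D(c,d)$ is a single $\Gamma$-orbit.
\end{cond}
\end{cor}
\begin{proof}
Assume~\eqref{idem}. Send $x\in X(c)$ to the orbit of $fx$, for any
$f\in\varepsilon\D(c,d)$. This gives a natural bijection
$\pi(X)\cong\Gamma\backslash\varepsilon X(d)$. The functor
$X\mapsto\varepsilon X(d)$ respects limits. Passage to $\Gamma$-orbits
respects inverse limits, by Lemmas~\ref{Lconn} and~\ref{Lart}, since all
transitive $\Gamma$-sets are atoms. So~\eqref{allinv} holds.

Now assume~\eqref{allinv}. By Theorem~\ref{Tomega}, $\D$ is artinian.
Each $\Lambda_d$ has a greatest element. For otherwise $\Lambda_d\op$
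would be non-elementary, and so would satisfy~\eqref{up} with
$I=\Lambda_d$; the principal downsets of $\Lambda_d$ show that it does
not. Thus $H_d$ has a least nonempty sub-$\D$-set $L_d$, which is
generated by each of its elements.

Let $B$ be as in Lemma~\ref{Lart}, with automorphism group $G$. Choose
$d_0$ with $B(d_0)\neq\varnothing$, and a morphism $t:d_0\to d$ in
$L_{d_0}$. Every object $c$ has a morphism to $d$. Indeed, $c$ and $d$
have a common target $c'$, and if $w:d\to c'$, then $t=vwt$ for some
$v:c'\to d$. Put $M=\D(d,d)$ and $L=L_d(d)$, which is therefore
nonempty. Fix $x\in B(d)$. The morphism $H_d^\sharp\to B$ determined by
$x$ is invertible. So if $f,g\in M$ satisfy $fx=gx$, the morphisms $h$
with $hf=hg$ form a nonempty sub-$\D$-set of $H_d$. This must contain
$L_d$, so
\begin{equation}\label{canc}
fx=gx\ \Longrightarrow\ hf=hg\ \text{ for all }h\in L .
\end{equation}

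Take $u\in L$, write $u=vu^2$ with $v\in M$, and put
$\varepsilon=vu\in L$. Then $\varepsilon$ fixes $ux$. It commutes with
the transitive action of $G$ on $B(d)$, so it fixes all of $B(d)$.
By~\eqref{canc}, $\varepsilon^2=\varepsilon$. Each $\gamma$ in
$\Gamma=\varepsilon M\varepsilon$ lies in $L$, so $m\gamma=\varepsilon$
for some $m\in M$. Then $\varepsilon m\varepsilon$ is a left inverse of
$\gamma$ in $\Gamma$. Hence $\Gamma$ is a group.

The set $\varepsilon\D(c,d)$ is nonempty. For $f,f'$ in it,
\eqref{AP} and the existence of morphisms to $d$ give $m,m'\in M$ with
$mf=m'f'$, whence $(\varepsilon m\varepsilon)f=(\varepsilon
m'\varepsilon)f'$. So this set is a single orbit. In the same way, the
connectedness of $B$ shows that $\Gamma$ is transitive on $B(d)$, and
by~\eqref{canc} it is simply transitive. Two groups with commuting
simply transitive actions on one set are isomorphic. So $\Gamma\cong G$
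has minimal condition.
\end{proof}

\section{Chains.}\label{chains}

Can~\eqref{size} be made as explicit for uncountable $\E$ as it was in
Corollary~\ref{Ccount}? For groups, the work of Sharp and Thomas
\cite{ST} on the cofinality of the infinite symmetric group already
shows that set theory intervenes. We shall see that it does so even when
both shapes are chains.

Let $\kappa$ and $\lambda$ be infinite regular cardinals. A function $c$
from pairs $\alpha<\beta$ in $\lambda$ to $\kappa$ is called
\emph{subadditive} \cite{Twalks} if, whenever $\alpha<\beta<\gamma$,
\[
c(\alpha,\gamma)\leq\max(c(\alpha,\beta),c(\beta,\gamma)),\qquad
c(\alpha,\beta)\leq\max(c(\alpha,\gamma),c(\beta,\gamma)).
\]

\begin{prop}\label{Pchain}
The chain $\lambda\op$ commutes with $\kappa$ if $\kappa>\lambda$, and
does not if $\kappa=\lambda$. If $\kappa<\lambda$, it commutes with
$\kappa$ if and only if
\begin{cond}\label{subadd}
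Every subadditive function from pairs in $\lambda$ to $\kappa$ is
bounded on the pairs from some unbounded subset of $\lambda$.
\end{cond}
\end{prop}
\begin{proof}
We apply Proposition~\ref{Pdir}. The upsets of $\lambda\op$ are the
initial segments of $\lambda$, so~\eqref{up} holds exactly when
$\kappa\neq\lambda$. The set $U(\alpha)$ can be identified with the
interval $[\alpha,\lambda)$, translations being inclusions. If
$\kappa>\lambda$, the union in~\eqref{cong} is attained, by regularity.
It remains to show that~\eqref{cong} is equivalent to~\eqref{subadd}.

Assume~\eqref{subadd}. Given $(C_i)_{i<\kappa}$ as in~\eqref{cong}, let
$c(\alpha,\beta)$ be the least $i$ with $(\alpha,\beta)\in C_i(\alpha)$.
This is subadditive, because $C_i(\beta)\subseteq C_i(\alpha)$ for
$\alpha<\beta$. Suppose $c\leq i$ on an unbounded set $Z$. Then for each
$\alpha$, all members of $Z\cap[\alpha,\lambda)$ lie in one class of
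$C_i(\alpha)$. These classes form an element of $\Lm U/C_i$.

Conversely, assume~\eqref{cong}, and let $c$ be subadditive. Write
$\alpha\preceq_i\beta$ if $\alpha=\beta$, or $\alpha<\beta$ and
$c(\alpha,\beta)\leq i$. The two inequalities say that $\preceq_i$ is a
partial order in which the predecessors of each element form a chain. So
having a common $\preceq_i$-predecessor in $[\alpha,\lambda)$ is an
equivalence relation $C_i(\alpha)$ on that interval, and the least
ordinal in each class precedes all its members. The $C_i$ are
congruences, increasing with $i$, and their union is improper. Take an
element of some $\Lm U/C_i$, and let $\delta_\alpha\geq\alpha$ be the
least ordinal in its class at $\alpha$. For $\alpha\leq\beta$ the class
at $\beta$ is contained in the class at $\alpha$, so
$\delta_\alpha\preceq_i\delta_\beta$. Thus $c\leq i$ on the unbounded
set of all $\delta_\alpha$.
\end{proof}

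Condition~\eqref{subadd} has been studied by set theorists, and their
results now give

\begin{cor}\label{Cind}
If $V=L$ and $\kappa<\lambda$, then $\lambda\op$ commutes with $\kappa$
if and only if $\lambda$ is weakly compact. Under the Proper Forcing
Axiom, $\lambda\op$ commutes with $\omega$ for all regular
$\lambda\geq\omega_2$. Hence, if a supercompact cardinal is consistent,
{\rm ZFC} does not decide whether $\omega_2\op$ commutes with $\omega$.
\end{cor}
\begin{proof}
If $\lambda$ is weakly compact, every function from pairs in $\lambda$
to $\kappa$ is constant on the pairs from some unbounded set. In $L$,
every other uncountable regular $\lambda$ satisfies the principle
$\square(\lambda)$ \cite{J}. That principle implies the failure
of~\eqref{subadd} for every infinite regular $\kappa<\lambda$
\cite{LL,LR}.

For the second assertion we recall an argument of the kind introduced by
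Todorcevic \cite{Tpid}. Let $\mathcal I$ be an ideal of countable
subsets of $\lambda$, containing the finite sets, such that any
countably many members are contained, modulo finite sets, in one member.
The Proper Forcing Axiom implies \cite{Tpid} that either some
uncountable set has all its countable subsets in $\mathcal I$, or
$\lambda$ is a countable union of sets having no infinite subset in
$\mathcal I$.

Given a subadditive $c$ with values in $\omega$, let $\mathcal I$
consist of the countable sets $A$ on which $c(-,\beta)$ is finite-to-one
for some $\beta$ above $A$. By subadditivity the same is then true for
every such $\beta$. If $A_0,A_1,\ldots\in\mathcal I$ lie below $\beta$,
then $\bigcup_n\{\alpha\in A_n\mid c(\alpha,\beta)>n\}$ is in
$\mathcal I$, so the dichotomy applies. The first alternative is
impossible: a set of size $\aleph_1$ lies below some $\beta$, and
$c(-,\beta)$ is constant on an infinite part of it. So some unbounded
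$Z$ has no infinite subset in $\mathcal I$. For each $\beta\in Z$ the
function $c(-,\beta)$ is then bounded on $Z\cap\beta$, and one bound
works for unboundedly many $\beta\in Z$. This gives~\eqref{subadd}.
\end{proof}

\section{Remarks.}\label{remarks}

The other infinitary condition in Theorem~\ref{Tfinal}
is~\eqref{compl}, in case~(d). When $\D$ is a group and $\E$ a downward
directed partially ordered set, it is the only condition that can fail.
It too depends on the axioms.

\begin{exmp}\label{Etree}
The chain $\omega_1\op$ does not commute with the free group of rank
$\aleph_0$. If a weakly compact cardinal is consistent, {\rm ZFC} does
not decide whether $\omega_2\op$ commutes with the free group of rank
$\aleph_1$.
\end{exmp}
\begin{proof}[Details]
Let $\mu$ be $\omega$ or $\omega_1$. The standard construction of
Aronszajn trees (see \cite{Twalks}) gives injections
$e_\alpha:\alpha\to\mu$ $(\alpha<\mu^+)$ such that for $\alpha<\beta$,
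the maps $e_\beta|\alpha$ and $e_\alpha$ differ at fewer than $\mu$
places. Composing with a fixed injection, we may assume that each range
omits $\mu$ points. Let $X_\alpha$ be the set of injections
$\alpha\to\mu$ that differ from $e_\alpha$ at fewer than $\mu$ places.
The group $K$ of permutations of $\mu$ moving fewer than $\mu$ points
acts transitively on each $X_\alpha$ by composition, and the restriction
maps are equivariant. The inverse limit is empty, as there is no
injection $\mu^+\to\mu$. So $(\mu^+)\op$ commutes with no group that
maps onto $K$. Now $K$ has cardinality $\mu$ when $\mu=\omega$, and also
when $\mu=\omega_1$ if the continuum hypothesis holds.

On the other hand, it is consistent, relative to a weakly compact
cardinal, that every tree of height $\omega_2$ with levels of size at
most $\aleph_1$ has a cofinal branch \cite{Mi}. An inverse system over
$\omega_2$ of transitive actions of a group of size $\aleph_1$ is such a
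tree. The stabilizers along a branch form a descending chain of length
$\omega_2$, which must be eventually constant. So the maps of the system
are eventually bijective, and its limit is transitive.
\end{proof}

Our last example concerns a change of codomain. A category $\D$ has the
\emph{fixed point property} \cite{AR} if every endomorphism of a
connected $\D$-set fixes some element. Isbell and Mitchell \cite{IM}
showed that this holds whenever colimits of abelian groups over $\D$ are
exact. They expected the converse to be false, but had no example, and
I know of none in the literature. Corollary~\ref{Cmon} makes it easy to
verify one, built from ordered two-graphs (on two-graphs, see~\cite{S}).

\begin{exmp}\label{EIM}
A countable category $\D$ such that every monoid of finite type commutes
with $\D$, so that $\D$ has the fixed point property, but colimits of
abelian groups over $\D$ are not exact.
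\end{exmp}
\begin{proof}[Details]
The objects are the finite graphs with totally ordered vertex sets, the
empty graph included. (For countability, use only the vertex sets
$\{1,\dots,n\}$.) The \emph{parity} of a three-element set of vertices
is that of the number of edges in it. The morphisms are the
order-preserving injections that preserve the parity of every such
triple. The empty graph is initial, so $\D$ is connected.

\emph{Switching} at a vertex, that is, exchanging edges and non-edges at
that vertex, preserves parities. Two graphs with the same parities
differ by switchings, as one sees by making one vertex isolated in both.
So any morphism becomes an embedding of graphs after switchings in its
target. Since ordered graphs can be amalgamated, \eqref{AP} holds.

We claim that every endomorphism $\varphi$ of an atom $A$ is the
identity. Take $x\in A(d)$, with $d$ of least possible size. There are
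$f,g:d\to c$ with $fx=g\varphi(x)$. If $f=g$, then $\varphi$ fixes $x$
and we are done. Otherwise $f$ and $g$ have different images. Regard $f$
as an inclusion of graphs, choose $a\in d$ outside $g(d)$, and let
$i:d'\to d$ be the inclusion of $d'=d-\{a\}$.

Let us show that $hx=h'x$ for any distinct $h,h':d\to b$ with $hi=h'i$.
Translations in $A$ are one-to-one, so we may assume that
$b=d\cup\{a'\}$, that $h$ is an inclusion of graphs, and that
$h'(a)=a'$. Comparing triples $\{v,w,a\}$ and $\{v,w,a'\}$ shows that,
after a possible switching at $a'$, the vertices $a$ and $a'$ have the
same neighbors in $d'$. Enlarge $c$ to $c'=c\cup\{a'\}$ as follows. Put
$a'$ next to $a$ in the order, on the same side as in $b$. Give it the
same neighbors in $c-\{a\}$ as $a$ has, and join it to $a$ if they are
joined in $b$. We then have an inclusion $j:b\to c'$, and morphisms
$k,k':c\to c'$ which fix $c-\{a\}$ and send $a$ to $a$ and $a'$
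respectively. Since $kg=k'g$,
\[
jhx=kfx=kg\varphi(x)=k'g\varphi(x)=k'fx=jh'x ,
\]
so $hx=h'x$. Hence $hi\mapsto hx$ is a well-defined morphism
$\gen i\to A$. As $A$ is a sheaf, this yields an element of $A(d')$,
contrary to the choice of $d$. The claim follows.

By Corollary~\ref{Cmon}, every monoid of finite type commutes with $\D$.
Applying Lemma~\ref{Lconn} to the free monoid on one generator gives the
fixed point property.

Now let $V(c)$ be the vector space over $\mathbb F_2$ generated by a
symbol $z$ and the two-element subsets of $c$, subject to the relations
that the sum of the three pairs in a triple is $z$ if the triple is odd,
and $0$ if it is even. This is functorial in $c$. We have $z\neq0$ in
$V(c)$, since there is a linear form taking the value $1$ on $z$ and on
the edges, and $0$ on the non-edges. So the constant functor
$\mathbb F_2$, whose colimit is $\mathbb F_2$, embeds in $V$. But all
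two-vertex objects of $\D$ are isomorphic, so all pairs have the same
image $p$ in $\coLm V$. An odd triple gives $z=3p$ there, and an even
triple gives $3p=0$. Thus the induced map $\mathbb F_2\to\coLm V$ is
zero, and colimits over $\D$ are not exact.
\end{proof}

\end{document}
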